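\documentclass[prl,twocolumn]{revtex4-2}

\usepackage{amsmath,amssymb}
\usepackage{bm}
\usepackage{hyperref}

\begin{document}

\title{Transport across the Localization Transition in the Anderson Model with Heavy Tails}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the mean-field transport problem for the Anderson model with heavy-tailed hopping near the marginal tail exponent $\mu=1$, where the existing theory breaks down. For a small dimensionless hopping strength $g$ and any fixed $(\mu-1)/\sqrt g$, we obtain the density correlation function in closed form, at all momenta and all imaginary frequencies well below the bandwidth. The system still conducts at $\mu=1$. Its level width there is proportional to $e^{-\pi/(2\sqrt g)}$, and the subdiffusive regime has a finite spatial extent. This extent diverges at $\mu_c=1-2\sqrt g$, as $(\mu-\mu_c)^{-3/4}$. We find the diffusion constant, including its prefactor, and the time-averaged mean-square displacement in the metal, at the transition, and in the insulator. The known law $(\mu-1)^{-1/2}$ for the subdiffusive length is recovered for $\mu-1\gg\sqrt g$.
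\end{abstract}

\maketitle

\textit{Introduction.--} Disorder can stop a quantum particle altogether~\cite{Anderson}, and it slows the particle down well before that happens. On the thermal side of the many-body localization transition~\cite{BAA}, slow spreading is commonly attributed to rare insulating regions~\cite{Agarwal}. Simulations, however, cannot easily separate an asymptotic law from a long transient~\cite{Sierant}. Models in which the whole time dependence can be followed through a localization transition are therefore valuable.

Safonova, Lunkin, and Feigel'man~\cite{SLF} recently studied a promising candidate. They combined the sparse hopping model of Fyodorov, Mirlin, and Sommers~\cite{FMS} with the L\'evy--Rosenzweig--Porter ensemble~\cite{BT,LT,SLF0}, whose hopping amplitudes have a tail $|t|^{-1-\mu}$. For $1<\mu<2$ they found subdiffusion up to a length $R_{\rm sub}\sim r_0/\sqrt{\mu-1}$, where $r_0$ is the hopping range, and they associated its divergence with localization at $\mu=1$. As they note, at any finite hopping strength their calculation fails below some $\mu_*>1$. It thus leaves out the region where the anomaly is strongest.

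Several results bear on this region. L\'evy matrices without diagonal disorder have an exactly known mobility edge for $\mu<1$, which recedes to infinite energy as $\mu\to1$~\cite{CB,TBT,ABL}. Resonance counting suggests that $\mu=1$ stays delocalized when diagonal disorder is added~\cite{BT}. Two heuristic flow equations for resonances, one of Berezinskii--Kosterlitz--Thouless (BKT) type, were proposed in Ref.~\cite{VLC}. The form of the singularities at a mean-field Anderson transition has long been known~\cite{Zirnbauer,MF,FMS,Efetov}. None of these works gives the diffusion constant or the time dependence of spreading near $\mu=1$.

In this Letter we obtain both. For a small dimensionless hopping strength $g$, the entire passage from the regime of Ref.~\cite{SLF} to the insulator takes place in the window $|\mu-1|\sim\sqrt g$. We compute the density correlation function throughout this window. The derivation starts from the cavity equations~\cite{AAT} and bounds every neglected term. The results are the same in the orthogonal and unitary classes.

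\textit{Model and density correlation function.--} We use the Hamiltonian of Ref.~\cite{SLF} on a $d$-dimensional lattice,
\begin{equation}
{\cal H}=\sum_i u_i a_i^\dagger a_i+\sum_{i\ne j}t_{ij}a_i^\dagger a_j .
\end{equation}
The energies $u_i$ are independent, with density $P_D(u)$. Each site has $w_0$ sites within the range $r_0$ and is joined to each of them with probability $p_0/w_0$. The nonzero amplitudes have the tail
\begin{equation}\label{tail}
P(|t|)\approx\frac{\mu h_0^\mu}{p_0\,\Gamma(1-\mu/2)\,|t|^{1+\mu}} .
\end{equation}
We assume that $P_D$ has bounded variation and is Lipschitz near the energy $E$, with $\rho\equiv P_D(E)>0$. Box, Gaussian, and Cauchy distributions all qualify.

Transport is described by
\begin{equation}
K_{ij}(\kappa)=\Big\langle\big|(E+i\kappa/2-{\cal H})^{-1}_{ij}\big|^2\Big\rangle ,
\end{equation}
where the brackets denote the disorder average and $\kappa>0$ is the imaginary frequency. Like Ref.~\cite{SLF}, we work in the mean-field limit $w_0,p_0\to\infty$. The surroundings of a site then form a tree whose bonds carry independent displacements. The Fourier transform of $K_{ij}$ becomes
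\begin{equation}\label{Kq}
\hat K_q(\kappa)=\sum_{n\ge0}\zeta^nK^{(n)}(\kappa),\qquad
\zeta=\frac1{w_0}\sum_{|\mathbf r|<r_0}e^{i\mathbf q\cdot\mathbf r},
\end{equation}
where $K^{(n)}$ collects all sites that are $n$ bonds away.

With $r_1^2$ the mean-square length of one bond, we define
\begin{equation}\label{msd}
\overline{r^2}(t)=\frac{r_1^2}{\hat K_0}\sum_n nK^{(n)}\Big|_{\kappa=1/t}.
\end{equation}
By the Plancherel identity, this is the energy-resolved mean-square displacement, averaged over times $t'$ with weight $e^{-t'/t}/t$. The averaging leaves a linear function of time unchanged.

Near $\mu=1$ the bandwidth enters the answer. We define it by
\begin{equation}\label{W}
\ln W=\lim_{\delta\to0}\Big[\ln\delta+\int_{|u-E|>\delta}\frac{P_D(u)\,du}{2\rho\,|u-E|}\Big].
\end{equation}
For the box $|u|<W_b$ this gives $W=(W_b^2-E^2)^{1/2}$. The two parameters of the theory are
\begin{equation}\label{g}
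g=\frac{\mu\rho\,h_0^\mu W^{1-\mu}}{\Gamma(1-\mu/2)},\qquad
\nu=\frac{\mu-1}{2\sqrt g}.
\end{equation}

\textit{Physical picture and range of validity.--} The width of a level is $\gamma=\kappa+\Gamma_\kappa S$, where $S$ is a one-sided stable variable with $\langle e^{-\lambda S}\rangle=e^{-\lambda^{\mu/2}}$~\cite{LT}. The equation for the scale $\Gamma_\kappa$ contains two integrals, over the detuning of a neighbor and over its width. Both become logarithmic at $\mu=1$. The relevant expansion parameter is then $g\ln^2(W/\gamma)$, which explains the appearance of $\sqrt g$ in Eq.~\eqref{g}.

The two logarithms cannot be cut off independently. A bond that broadens a level also shifts it, and the shift is larger when the neighbor is further from resonance. Once the shift exceeds $W$, the level leaves the band. The real and imaginary parts of the self-energy, treated as independent in Ref.~\cite{SLF}, must therefore be kept correlated. The importance of such correlations for heavy-tailed ensembles was noted in Ref.~\cite{KK}.

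Below, $\simeq$ means that the ratio of the two sides tends to one as $g\to0$ and $\kappa/W\to0$ at fixed $\nu$, $E$, and $P_D$. The convergence is uniform in $q$. No lower bound on $\kappa$ is needed, so the dc limit is included. The one exception is $\nu=-1$, where we require $\sqrt g\ln(W/\kappa)$ to stay bounded.

All statements refer to the mean-field theory~\eqref{Kq}. We do not estimate corrections in $1/w_0$. As in Ref.~\cite{SLF}, neglecting them in the metal requires $d>2$ and $\rho\Gamma_0w_0\gg1$, where $\Gamma_0$ is the width at zero frequency.

\textit{Correlation function through the transition.--} The answer involves two functions. The first is
\begin{equation}\label{Q}
Q_\zeta(\ell)=\frac1g\Big[k\cot k\ell-\frac{\mu-1}2\Big],\quad k^2=g(\zeta-\nu^2),
\end{equation}
where $k$ may be imaginary. Its reciprocal at $\zeta=1$, denoted $N=1/Q_1$, solves the Riccati equation
\begin{equation}\label{Riccati}
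\frac{dN}{d\ell}=g+(\mu-1)N+N^2,\qquad N(0)=0 .
\end{equation}
For $\nu\le-1$ the solution stays finite, and we set $L=\infty$. For $\nu>-1$ it diverges at
\begin{equation}\label{L}
\ell=L=\frac{\theta}{\sqrt g\,\sin\theta},\qquad\cos\theta=\nu ,
\end{equation}
with $0\le\theta<\pi$ for $\nu\le1$ and imaginary $\theta$ for $\nu>1$. The second function is
\begin{equation}\label{J}
J(z)=\int_0^\infty e^{-s-zs^2}ds .
\end{equation}
It satisfies $J(0)=1$, and $4zJ^2\to\pi$ as $z\to\infty$.

Our main result is derived in the End Matter. Let $z=\kappa/\Gamma_\kappa$. Then $\hat K_0\simeq2\pi\rho/\kappa$ and
\begin{equation}\label{main}
1-\frac{\hat K_q(\kappa)}{\hat K_0(\kappa)}\simeq J(z)\Big[1-\zeta\,\frac{Q_1(\ell)}{Q_\zeta(\ell)}\Big],
\end{equation}
where $z$ and $\ell<L$ obey
\begin{align}
&4zJ(z)\simeq Q_1(\ell),\label{sc1}\\
&\ell=\ln\frac{16Wz}{\kappa}-\gamma_E-4zJ(z)+2\!\int_0^z\!J+o(1).\label{sc2}
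\end{align}
Here $\gamma_E$ is Euler's constant. These equations contain two overlapping time regimes.

\textit{Logarithmic spreading and localization.--} For $L-\ell\gg1$, both $Q_1$ and $z$ are large. Equations~\eqref{sc1} and \eqref{sc2} then give $\ell=\ln(16Wt)+o(1)$ and $J\simeq\pi N$. Setting $\zeta=0$ in Eq.~\eqref{main} shows that $\pi N$ is the probability of having left the initial site. The limit $\zeta\to1$ gives
\begin{equation}\label{logmsd}
\frac{\overline{r^2}(t)}{r_1^2}\simeq\pi\Big[N+N^2\,\frac{k\ell-\sin k\ell\cos k\ell}{2k\sin^2k\ell}\Big],
\end{equation}
with $k$ taken at $\zeta=1$. For Cauchy tails, $\mu=1$, this reads
\begin{equation}
\frac{\overline{r^2}}{r_1^2}\simeq\frac{\pi\sqrt g}2\Big[\tan\varphi+\frac{\varphi}{\cos^2\varphi}\Big],\quad\varphi=\sqrt g\ln(16Wt).
\end{equation}

For $\nu<-1$ this regime never ends. Letting $t\to\infty$, we find
\begin{gather}
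1-\frac{\hat K_q}{\hat K_0}\simeq\pi\sqrt g\,\Big[\sqrt{\nu^2-\zeta}-\sqrt{\nu^2-1}\Big],\\
\overline{r^2}(\infty)\simeq\frac{\pi g\,r_1^2}{\sqrt{(1-\mu)^2-4g}} .
\end{gather}
The particle is localized. We show next that it diffuses for every $\nu>-1$. Up to corrections $o(\sqrt g)$, the transition is therefore at
\begin{equation}\label{muc}
\mu_c=1-2\sqrt g .
\end{equation}
At $\nu=-1$ one has $N=g\ell/(1+\sqrt g\,\ell)$, and Eq.~\eqref{logmsd} becomes
\begin{equation}\label{crit}
\frac{\overline{r^2}(t)}{r_1^2}\simeq\pi\Big[N+\frac{\ell N^2}3\Big]\xrightarrow[\sqrt g\,\ell\gg1]{}\frac{\pi g}3\ln(Wt).
\end{equation}

In the variables $\vartheta=1-\mu-2N$ and $N'=dN/d\ell$, Eq.~\eqref{Riccati} takes the BKT form $\vartheta'=-2N'$, $N''=-\vartheta N'$. The escape probability thus follows a flow of the first type proposed in Ref.~\cite{VLC}, here with all coefficients fixed by the Hamiltonian.

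\textit{Crossover to diffusion.--} Let $\nu>-1$ and $L-\ell\ll L$. Then $Q_1\simeq L-\ell$, and $-\partial_\zeta Q_\zeta\simeq n_*$ at $\zeta=1$, where
\begin{equation}\label{nstar}
n_*=\frac{\theta-\sin\theta\cos\theta}{2\sqrt g\,\sin^3\theta}.
\end{equation}
As $z\to0$, Eqs.~\eqref{sc1} and \eqref{sc2} give $\Gamma_\kappa\simeq\Gamma_0$, with
\begin{equation}\label{Gamma0}
\Gamma_0=16\,e^{-\gamma_E}\,W\exp\Big(-\frac{\theta}{\sqrt g\,\sin\theta}\Big).
\end{equation}
For general $z$ they give the crossover in parametric form,
\begin{equation}\label{cross}
\overline{r^2}\simeq\frac{n_*r_1^2}{4z},\qquad
\Gamma_0t=\frac1z\exp\Big(-2\int_0^zJ\Big).
\end{equation}
The shape of this curve is the same for all $\nu>-1$. For $\Gamma_0t\ll1$ it reduces to $\overline{r^2}\simeq\pi n_*r_1^2/\ln^2(\Gamma_0t)$, which matches Eq.~\eqref{logmsd}. For $\Gamma_0t\gg1$ it approaches $2dD(t+2/\Gamma_0)$, with the diffusion constant
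\begin{equation}\label{D}
D=\frac{r_1^2}{8d}\,n_*\Gamma_0 .
\end{equation}
At $qr_0\ll1$, Eq.~\eqref{main} becomes
\begin{equation}\label{pole}
\frac{\hat K_q}{\hat K_0}=1-J+\frac{4zJ^2}{4zJ+n_*(1-\zeta)}+o(1).
\end{equation}
The term $1-J$ is the weight remaining on the initial site. The last term turns into the diffusion pole $\kappa/(\kappa+Dq^2)$ as $z\to0$.

The logarithmic slope of the curve~\eqref{cross} is
\begin{equation}\label{xi}
\xi\equiv\frac{d\ln\overline{r^2}}{d\ln t}=\frac1{1+2zJ(z)} .
\end{equation}
Let $z_\xi$ be the point where it reaches a chosen value $\xi<1$. The distance covered by then is
\begin{equation}\label{Rsub}
R_{\rm sub}^\xi=r_1\sqrt{\frac{n_*}{4z_\xi}} .
\end{equation}
Table~\ref{tab} lists the limiting cases. As $\mu$ decreases, $R_{\rm sub}$ first grows as $(\mu-1)^{-1/2}$. It passes smoothly through $\mu=1$, where $R_{\rm sub}\sim r_0g^{-1/4}$, and finally diverges as
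\begin{equation}\label{Rcrit}
R_{\rm sub}\sim r_0\,g^{1/8}(\mu-\mu_c)^{-3/4}.
\end{equation}
In Eq.~\eqref{Rcrit}, the limit $g\to0$ is taken before $\nu\to-1$.

\begin{table}[t]
\caption{Limits of Eqs.~\eqref{L} and \eqref{nstar}. The level width is proportional to $e^{-L}$, and $R_{\rm sub}^2$ to $n_*$. The first row is the regime of Ref.~\cite{SLF}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccc}
Regime & $L$ & $n_*$\\ \hline\\[-7pt]
$\mu-1\gg\sqrt g$ & $\dfrac{\ln[(\mu-1)^2/g]}{\mu-1}$ & $\dfrac1{\mu-1}$\\[9pt]
$\mu=1$ & $\dfrac\pi{2\sqrt g}$ & $\dfrac\pi{4\sqrt g}$\\[9pt]
$0<\mu-\mu_c\ll\sqrt g$ & $\dfrac{\pi g^{-1/4}}{(\mu-\mu_c)^{1/2}}$ & $\dfrac{\pi g^{1/4}}{2(\mu-\mu_c)^{3/2}}$\\[7pt]
\end{tabular}
\end{ruledtabular}
\end{table}

The window is wide in practice. At $\mu=1.03$, the value shown in Fig.~1 of Ref.~\cite{SLF}, the first row of Table~\ref{tab} applies only if $g\ll2\times10^{-4}$.

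\textit{Conductivity at finite frequency.--} At imaginary frequency and unit site density, the conductivity is $\sigma(\kappa)\simeq e^2\rho\kappa\,\overline{r^2}(1/\kappa)/2d$. It is given by Eqs.~\eqref{logmsd} and \eqref{cross} for all $\kappa\ll W$. In particular, $\sigma(\kappa)\simeq e^2\rho D\,\Gamma_\kappa/\Gamma_0$ throughout the crossover.

Our error bounds apply to real $\kappa$. If Eq.~\eqref{logmsd} is continued formally to $\kappa=-i\omega$, it gives
\begin{equation}
{\rm Re}\,\sigma(\omega)\approx\frac{\pi e^2\rho}{4d}\,\omega\,\frac{d\overline{r^2}}{d\ell}\bigg|_{\ell=\ln(16W/\omega)} .
\end{equation}
This is linear in $\omega$ in the critical regime~\eqref{crit}. In the metal it behaves as $\omega/\ln^3(\omega/\Gamma_0)$ for $1\ll\ln(\omega/\Gamma_0)\ll L$.

\textit{Comparison with known limits.--} We have not performed simulations, but the solution can be tested analytically in three ways.

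First, the width found for $\mu>1$ in Refs.~\cite{LT,SLF} is, in our notation,
\begin{equation}
\Big(\frac{\Gamma_0}{2W}\Big)^{\mu-1}\!=\frac{g\sqrt\pi\,\Gamma(1-\frac\mu2)\Gamma(\frac{\mu-1}2)\Gamma(2-\frac2\mu)}{\mu\,\Gamma(\frac\mu2)^2}.
\end{equation}
Near $\mu=1$ the right-hand side is $g(\mu-1)^{-2}[1+(\mu-1)(3\ln2-\gamma_E)+\dots]$. This reproduces the first row of Table~\ref{tab} together with the prefactor $16e^{-\gamma_E}$ of Eq.~\eqref{Gamma0}. With $n_*=1/(\mu-1)$, Eqs.~\eqref{D} and \eqref{xi} also reproduce the diffusion constant of Ref.~\cite{SLF} and its long-time exponent $\xi\approx\Gamma_0t/(\Gamma_0t+2)$.

Second, an isolated pair of sites with detuning $\delta$ and hopping $t_{ij}$ has the time-averaged transfer probability $2|t_{ij}|^2/(\delta^2+4|t_{ij}|^2+\kappa^2)$. Summing it over neighbors with $\kappa\ll|t_{ij}|\ll W$ gives $\pi g\int_0^\ell e^{(\mu-1)x}dx$. This is Eq.~\eqref{logmsd} to first order in $g$.

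Third, the threshold~\eqref{muc} agrees with the mobility-edge equation of Refs.~\cite{TBT,ABL}, expanded near $\mu=1$ with the diagonal disorder included in the density of states. The last row of Table~\ref{tab} has the standard mean-field form $D\propto(\mu-\mu_c)^{-3/2}\exp[-{\rm const}/\sqrt{\mu-\mu_c}]$~\cite{FMS,Efetov}. We claim neither this criterion nor this form as new.

\textit{Conclusions.--} We have extended the transport theory of the heavy-tailed Anderson model through $\mu=1$ and into the localized phase. At weak hopping, a single closed expression describes the metal, the critical point, and the insulator. The divergence of the subdiffusive length at $\mu=1$ is removed by the finite bandwidth, and a stronger divergence appears at $\mu_c<1$. Before diffusion sets in, the displacement depends on time only through $\ln t$, over a number of decades of order $g^{-1/2}$. Corrections from a finite hopping range, which should control the immediate vicinity of the transition in finite dimensions, remain to be calculated.

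\onecolumngrid
\begin{center}
{\Large\bfseries End Matter}
\end{center}

\section{Details of the calculation}

\textit{Cavity formalism.--} We set $W=1$ and write
\[
\alpha=\mu/2,\qquad\epsilon=1-\mu=-2\nu\sqrt g,\qquad p(a)=P_D(E-a)/\rho .
\]
The function $p$ is bounded and integrable, has bounded variation, and is Lipschitz near zero, with $p(0)=1$. The constants $C,c>0$ and those implied by $O(\cdot)$ do not depend on $g$, $\kappa$, or $\zeta$. We denote the step function by $\Theta$.

The mean-field model lives on the Poisson weighted infinite tree~\cite{BCC}. The squared amplitudes $\tau_j$ joining a site to its descendants form a Poisson process. By Eq.~\eqref{tail} its intensity is $h_0^\mu\Lambda(d\tau)$, where
\begin{equation}
\Lambda(d\tau)=\frac{\alpha\,d\tau}{\Gamma(1-\alpha)\,\tau^{1+\alpha}},\qquad\int(1-e^{-\lambda\tau})\Lambda(d\tau)=\lambda^\alpha .
\end{equation}
On a tree the phases of the amplitudes can be gauged away, so the symmetry class plays no role. Let $G$ be the Green function at the root, and let $G_j$ be its independent copies on the descendant subtrees. With $A=-2\,{\rm Im}\,G$, the cavity equation~\cite{AAT,CB,BCC} is
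\begin{equation}
G^{-1}=E-u-\Sigma'+\frac{i\gamma}2,\qquad\gamma=\kappa+\sum_j\tau_jA_j,\qquad\Sigma'=\sum_j\tau_j\,{\rm Re}\,G_j .
\end{equation}
The Laplace transform of the Poisson sum gives $\gamma=\kappa+\Gamma_\kappa S$, with $\Gamma_\kappa^\alpha=h_0^\mu\langle A^\alpha\rangle$~\cite{LT}.

Because $\Lambda$ is scale invariant, the order parameter depends only on the phase of $G$, as it does for L\'evy matrices~\cite{BG}. We parametrize this phase by $E-u-\Sigma'=\frac\gamma2\sinh y_0$. Then $A=\gamma|G|^2=4/(\gamma\cosh^2y_0)$ and ${\rm Re}\,G=\frac A2\sinh y_0$. In terms of $s_j=\tau_jA_j$,
\begin{equation}
\gamma=\kappa+\sum_js_j,\qquad\Sigma'=\frac12\sum_js_j\sinh y_j .
\end{equation}

\textit{Exact transfer equation.--} Define $m_n=(\kappa/A)\sum_i|G_{0i}|^2$, where $i$ runs over the sites $n$ bonds from the root. The Ward identity gives $\sum_nm_n=1$. The factorization of $G_{0i}$ along a path gives
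\begin{equation}\label{mn}
\gamma m_0=\kappa,\qquad\gamma m_{n+1}=\sum_js_jm_{n,j}.
\end{equation}
In particular, $m_n$ does not depend on the root energy $u$. We introduce the nonnegative functions
\begin{equation}\label{sumrule}
f_n(y)=h_0^\mu\big\langle A^\alpha m_n\,\delta(y-y_0)\big\rangle,\qquad\text{so that}\quad\sum_n\int f_n\,dy=\Gamma_\kappa^\alpha .
\end{equation}
Averaging over $u$, with $|du|=\frac\gamma2\cosh y\,dy$ and $a=\Sigma'+\frac\gamma2\sinh y$, we obtain
\begin{equation}\label{uav}
f_n(y)=\rho h_0^\mu\Big(\frac{\cosh y}2\Big)^{\epsilon}\big\langle\gamma^{1-\alpha}m_n\,p(a)\big\rangle,\qquad
\kappa K^{(n)}=\langle Am_n\rangle=2\rho\int\frac{dy}{\cosh y}\,\big\langle m_n\,p(a)\big\rangle .
\end{equation}

The Mecke formula~\cite{LP} states that the mean of a sum over the points of a Poisson process is the intensity integral of the mean summand, evaluated with the integration point added to the process. For any $\Phi\ge0$ it gives
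\begin{equation}
\Big\langle\sum_js_jm_{n,j}\,\Phi(\gamma,\Sigma')\Big\rangle=\int dy'f_n(y')\int\Lambda(ds)\,s\,\Big\langle\Phi\Big(\gamma+s,\Sigma'+\frac s2\sinh y'\Big)\Big\rangle .
\end{equation}
We apply this to Eq.~\eqref{uav}, using Eq.~\eqref{mn} and $\rho h_0^\mu=g\Gamma(1-\alpha)/2\alpha$. With $b=\frac12(\sinh y+\sinh y')$, the result is
\begin{align}
f_{n+1}(y)&=\frac g2\Big(\frac{\cosh y}2\Big)^{\epsilon}\!\int{\cal K}(y,y')f_n(y')\,dy',&
{\cal K}(y,y')&=\Big\langle\int_0^\infty\frac{p(a+sb)\,ds}{s^\alpha(\gamma+s)^\alpha}\Big\rangle,\label{transfer}\\
f_0(y)&=\frac g2\Big(\frac{\cosh y}2\Big)^{\epsilon}\frac{\Gamma(1-\alpha)}\alpha\,\kappa\langle\gamma^{-\alpha}\rangle\chi_0(y),&
\chi_0(y)&=\frac{\langle\gamma^{-\alpha}p(a)\rangle}{\langle\gamma^{-\alpha}\rangle},\label{source}\\
\kappa K^{(n+1)}&=2\pi\rho\,\Gamma(1+\alpha)\langle\gamma^{-\alpha}\rangle\int\chi_1f_n\,dy',&
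\chi_1(y')&=\int\frac{dy}{\pi\cosh y}\,\frac{\big\langle\int_0^\infty\frac{p(a+sb)\,ds}{s^\alpha(\gamma+s)}\big\rangle}{\Gamma(\alpha)\Gamma(1-\alpha)\langle\gamma^{-\alpha}\rangle}.\label{obs}
\end{align}
These equations are exact. Both $\chi_0$ and $\chi_1$ are normalized to equal one when $p\equiv1$. The joint distribution of $\gamma$ and $\Sigma'$ is unknown, but only crude bounds on it are needed.

\textit{Bounds on the self-energy.--} Since $P_D$ is bounded, $\langle|G|^\alpha\rangle\le\sup_{E'}\int P_D(u)|E'-u|^{-\alpha}du\le C$. The sum $\sum_j\tau_j|G_j|$ dominates $|\Sigma'|$, and its Laplace transform at unit argument is $\exp(-h_0^\mu\langle|G|^\alpha\rangle)$. Hence
\begin{equation}\label{apriori}
\Gamma_\kappa^\alpha\le Cg,\qquad\langle\min(1,|\Sigma'|)\rangle\le Cg .
\end{equation}
Define
\begin{equation}\label{elldef}
\bar\gamma=e^{\langle\ln\gamma\rangle},\qquad\ell=\ln(16/\bar\gamma).
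\end{equation}
The scale $\bar\gamma$ is of order $\kappa+\Gamma_\kappa$, so $\ell\to\infty$ in our limit. Also, $\ell\le\ln(16/\kappa)$. Because $\gamma=\Gamma_\kappa(z+S)$, every moment of $\gamma/\bar\gamma$ of fixed order at most $1/3$, positive or negative, is bounded uniformly in $z$. H\"older's inequality then gives, for any fixed $r>0$,
\begin{equation}\label{holder}
\big\langle\min(1,|\Sigma'|)\,(\bar\gamma/\gamma)^r\big\rangle\le Cg^{3/4}.
\end{equation}
For the moment we assume that either $\nu<0$ or $\sqrt g\,\ell$ is bounded. This assumption is verified below. In both cases
\begin{equation}\label{H}
e^{-\epsilon x}\le C\quad(0\le x\le\ell),\qquad\int_0^\ell e^{-\epsilon x/2}dx\le Cg^{-1/2}.
\end{equation}

\textit{Asymptotics of the kernel.--} Let $x=|y|$, $x'=|y'|$, and $X=\max(x,x')$. From $b=\sinh\frac{y+y'}2\cosh\frac{y-y'}2$ we get
\begin{equation}
4|b|=\eta\,e^X,\qquad\eta=(1-e^{-|y+y'|})(1+e^{-|y-y'|})\le2 .
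\end{equation}
We substitute $s=\sigma/|b|$ and put $\delta=\gamma|b|=4\eta\,e^{X-\ell}\,\gamma/\bar\gamma$. Then
\begin{equation}
{\cal K}=|b|^{-\epsilon}\langle I\rangle,\qquad I=\int_0^\infty\frac{p(a\pm\sigma)\,d\sigma}{[\sigma(\sigma+\delta)]^\alpha},\qquad\pm={\rm sgn}(y+y').
\end{equation}
For $X>\ell$ it suffices to use $I\le C\delta^{-\alpha}$, which holds because $p$ is bounded and integrable. This gives
\begin{equation}\label{Kout}
{\cal K}\le C\,e^{-\epsilon X}e^{-\alpha(X-\ell)}\eta^{-2/3}.
\end{equation}
For $X\le\ell$ we simplify $I$ in three steps.

(i) We set $a=0$. The Lipschitz condition at small $\sigma$, and bounded variation elsewhere, show that the change is at most $C\min(1,|a|)\,Y$, where
\[
Y=1+\int_{\min(\delta,1)}^1\sigma^{\epsilon-1}d\sigma,\qquad\min(1,|a|)\le\min(1,|\Sigma'|)+(\gamma e^X)^{1/4}.
\]
For the first term in the last bound we use $Y\le Cg^{-1/2}[1+(\eta\gamma/\bar\gamma)^{-1/8}]$, which follows by splitting the integral at $\sigma=e^{-\ell}$ and applying Eq.~\eqref{H}. For the second we use $Y\le C(1+\delta^{-1/8})$. By Eq.~\eqref{holder}, the mean change is at most $C\eta^{-1/8}[g^{1/4}+e^{(X-\ell)/8}]$.

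(ii) We write $p(\pm\sigma)$ as $\Theta(1-\sigma)$ plus a remainder, which is integrable and is $O(\sigma)$ at small $\sigma$. The weight $[\sigma(\sigma+\delta)]^{-\alpha}$ differs from $\sigma^{-\mu}$ by at most $\sigma^{-\mu}(\delta/\sigma)^{1/4}$. The remainder therefore contributes $\pm\Delta+O(|\epsilon|+\delta^{1/4})$, where
\[
\pm\Delta=\int_0^\infty\big[p(\pm\sigma)-\Theta(1-\sigma)\big]\frac{d\sigma}\sigma .
\]
The two integrals are opposite because of the definition~\eqref{W} with $W=1$.

(iii) The remaining integral is
\[
\int_0^1\frac{d\sigma}{[\sigma(\sigma+\delta)]^\alpha}=\int_{\delta/4}^1\sigma^{\epsilon-1}d\sigma+O\big(|\epsilon|\delta^\epsilon+\delta^{1/4}\big).
\]
For $\delta\le1$, this follows by rescaling $\sigma$ and noting that $\int_0^\infty\{[\sigma(\sigma+1)]^{-\alpha}-\sigma^{-\mu}\Theta(\sigma-\frac14)\}d\sigma$ is smooth in $\mu$ and vanishes at $\mu=1$. For $\delta>1$, both integrals are $O(\delta^{1/4})$. Since $\langle\ln(\gamma/\bar\gamma)\rangle=0$, averaging replaces $\gamma$ by $\bar\gamma$ in the lower limit, up to an error $O(|\epsilon|(\bar\gamma|b|)^\epsilon)$. By Eq.~\eqref{H}, the mean errors in (ii) and (iii) obey the same bound as in (i).

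Multiplied by $|b|^{-\epsilon}$, the main term of (iii) becomes $4^\epsilon\int_{X+\ln\eta}^\ell e^{-\epsilon x''}dx''$. Let ${\cal E}=|\ln\eta|\,\eta^{-2/3}$, so that $\eta^{-2/3}\le C(1+{\cal E})$. Collecting terms and including Eq.~\eqref{Kout}, we find for all $y,y'$
\begin{equation}\label{Kest}
4^{-\epsilon}{\cal K}=\Theta(\ell-X)\Big[\int_X^\ell e^{-\epsilon x''}dx''\pm\Delta e^{-\epsilon X}\Big]+e^{-\epsilon X}\,O\Big(g^{1/4}\Theta(\ell-X)+e^{-|X-\ell|/8}+{\cal E}\Big).
\end{equation}
The function ${\cal E}$ has an integrable singularity at $y'=-y$ and decays exponentially in $|x-x'|$.

\textit{Boundary vectors.--} For $x\le\ell$ we use $|p(a)-1|\le C\min(1,|a|)$ and split off $\Sigma'$ as in step (i). Equation~\eqref{holder} then gives
\begin{equation}\label{chiin}
\chi_{0,1}(y)=1+O\big(g^{3/4}+e^{(x-\ell)/4}\big).
\end{equation}
The $s$ integral in the error of $\chi_1$ converges because $\alpha>1/4$. The same estimate, applied to the sum of Eq.~\eqref{uav} over $n$, gives $\kappa\hat K_0=2\pi\rho[1+O(g+\bar\gamma^{1/4})]$.

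For $x>\ell$ both functions are bounded, and
\begin{equation}\label{chiout}
\int_{x>\ell}e^{|\epsilon|(x-\ell)}\chi_{0,1}(y)\,dy\le C .
\end{equation}
For $\chi_0$, changing the variable from $y$ to $a$ gives $\int_{x>\ell}e^{x-\ell}p(a)\,dy\le C\bar\gamma/\gamma$, which implies Eq.~\eqref{chiout}. For $\chi_1$, the $s$ integral in Eq.~\eqref{obs} is at most $C\gamma^{-1}|b|^{\alpha-1}$, so that $\chi_1(y)\le Ce^{-(1-\alpha)(x-\ell)}$.

We now work in $L^2(\mathbb R,dy)$, with scalar product $(\cdot,\cdot)$. Define
\begin{equation}
v=e^{\epsilon(x-\ell)/2}\Theta(\ell-x),\qquad v_0=e^{\epsilon(x-\ell)/2}(1+e^{-2x})^\epsilon\chi_0,\qquad v_1=e^{\epsilon(x-\ell)/2}\chi_1 .
\end{equation}
Since $\|v\|\to\infty$, Eqs.~\eqref{chiin} and \eqref{chiout} imply $\|v_{0,1}-v\|=o(\|v\|)$. Equations~\eqref{transfer} and \eqref{source} take the form $f_n=\frac g2\Gamma_\kappa^\alpha Z\,e^{\epsilon(x-\ell)/2}\,{\cal T}^nv_0$, where
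\begin{equation}
{\cal T}(y,y')=\frac g2(1+e^{-2x})^\epsilon\,e^{\epsilon(x+x')/2}\,4^{-\epsilon}{\cal K}(y,y'),\qquad
Z=\frac{\Gamma(1-\alpha)}\alpha\,\frac{\kappa\langle\gamma^{-\alpha}\rangle}{\Gamma_\kappa^\alpha}\Big(\frac4{\bar\gamma}\Big)^\epsilon .
\end{equation}

The region $x>\ell$ carries a vanishing fraction of the sum rule~\eqref{sumrule}. For $f_0$ this follows from Eq.~\eqref{chiout}. For the other terms, Eq.~\eqref{Kout} gives $\int_{x>\ell}f_{n+1}\le Cg\int f_n$. The sum rule and Eq.~\eqref{obs} therefore read
\begin{equation}\label{series}
1\simeq\frac{gZ}2\sum_{n\ge0}(v,{\cal T}^nv_0),\qquad
1-\frac{\hat K_q}{\hat K_0}\simeq\Gamma(1+\alpha)\big\langle(z+S)^{-\alpha}\big\rangle\,\frac{gZ}2\sum_{n\ge0}(1-\zeta^{n+1})(v_1,{\cal T}^nv_0).
\end{equation}

\textit{Solution of the limiting equation.--} The leading term of Eq.~\eqref{Kest} defines the operator
\begin{equation}
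T_\ell(y,y')=\frac g2\,e^{\epsilon(x+x')/2}\,\Theta(\ell-X)\int_X^\ell e^{-\epsilon x''}dx'' .
\end{equation}
It is a positive superposition of rank-one projectors, so it is symmetric and nonnegative. In the variable $\sqrt g\,y$ it depends only on $\nu$ and $\sqrt g\,\ell$. For $\epsilon>0$ its kernel is at most $(g/2\epsilon)e^{-\epsilon|x-x'|/2}$, so that $\|T_\ell\|\le4g/\epsilon^2=\nu^{-2}$.

All other terms of Eq.~\eqref{Kest} enter ${\cal T}$ with the factor $ge^{-\epsilon|x-x'|/2}$. By Eq.~\eqref{H}, their row and column integrals are $O(\sqrt g)$. Moreover, $(1+e^{-2x})^\epsilon=1+O(\sqrt g\,e^{-2x})$. The Schur test gives
\begin{equation}\label{norm}
\|{\cal T}-T_\ell\|\le C\sqrt g .
\end{equation}

To solve $\psi=v+\zeta T_\ell\psi$, we put $M(x)=\int_0^xv\psi\,dx'$. For $x<\ell$ the equation becomes
\[
M'(x)=e^{\epsilon(x-\ell)}+\zeta g\int_x^\ell e^{\epsilon(x-x')}M(x')\,dx' .
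\]
Differentiating once, we obtain
\begin{equation}\label{ode}
M''-\epsilon M'+\zeta gM=0,\qquad M(0)=0,\qquad M'(\ell)=1 .
\end{equation}
Thus $M\propto e^{\epsilon x/2}\sin kx$ with $k^2=\zeta g-\epsilon^2/4$, and
\begin{equation}\label{resolvent}
\frac g2\big(v,(1-\zeta T_\ell)^{-1}v\big)=gM(\ell)=\frac1{Q_\zeta(\ell)} .
\end{equation}
The homogeneous problem shows that the nonzero eigenvalues of $T_\ell$ are simple, and equal $1/\zeta$ with $Q_\zeta(\ell)=0$. The largest one, $\lambda_0(\ell)$, has a positive derivative in $\ell$. It stays below one for $\nu\le-1$, and it reaches one at $\ell=L$ for $\nu>-1$.

\textit{Derivation of the main formulas.--} It remains to replace ${\cal T}$ by $T_\ell$ in Eq.~\eqref{series}. For $\|T_\ell\|<1$ and $-1\le\zeta\le1$,
\begin{equation}\label{lower}
\sum_n(1-\zeta^{n+1})T_\ell^n=(1-\zeta)(1-\zeta T_\ell)^{-1}(1-T_\ell)^{-1}\ge1-\zeta .
\end{equation}
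The same factor $1-\zeta$ can be extracted from the series for ${\cal T}$. An error $o(\|v\|^2)$ in the remaining matrix element is therefore a relative error $o(1)$, uniformly in $\zeta$. The first series in Eq.~\eqref{series} corresponds to $\zeta=0$. There are two cases.

(a) Suppose that $\nu<-1$, or that $\nu=-1$ with $\sqrt g\,\ell$ bounded, or that $\nu>-1$ with $\ell\le L/2$. Then $\|T_\ell\|\le1-c$, the resolvents are uniformly bounded, and Eq.~\eqref{norm} justifies the replacement directly.

(b) Suppose that $\nu>-1$ and $L/2\le\ell\le L+1$. Then $\sqrt g\,\ell$ lies in a compact set, so $\lambda_0$ is separated from the rest of the spectrum by a gap of order one. Its normalized eigenfunction $\phi$ is even and satisfies $0\le\phi\le Cg^{1/4}$ and $(\phi,v)\ge c\|v\|$. By Eq.~\eqref{norm}, ${\cal T}$ has a simple real eigenvalue $\lambda$ near $\lambda_0$, whose spectral projector is within $O(\sqrt g)$ of the projector on $\phi$. Perturbation theory gives
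\begin{equation}
\lambda=\lambda_0+\big(\phi,({\cal T}-T_\ell)\phi\big)+O(g)=\lambda_0+O(g^{3/4}).
\end{equation}
Indeed, the term $\pm\Delta$ in Eq.~\eqref{Kest} is odd under $(y,y')\to(-y,-y')$ and drops out. The error terms contribute at most $Cg^{3/2}(g^{1/4}\ell^2+\ell)$, and the factor $(1+e^{-2x})^\epsilon$ contributes $O(g)$. Since $d\lambda_0/d\ell\ge c\sqrt g$, we can write
\begin{equation}
\lambda=\lambda_0(\tilde\ell),\qquad\tilde\ell=\ell+O(g^{1/4}).
\end{equation}

The first series in Eq.~\eqref{series} converges, and $\lambda^n$ enters it with a nonzero coefficient. Hence $\lambda<1$, which means $\tilde\ell<L$. For small $g$, therefore, $\ell$ cannot lie in $[L+\frac12,L+1]$. Now $\ell$ is continuous in $\kappa>0$, by dominated convergence with $A\le4/\kappa$, and $\ell\le L/2$ for $\kappa\ge16e^{-L/2}$. It follows that $\ell<L+\frac12$ for all $\kappa$. Cases (a) and (b) are thus exhaustive, and the assumption preceding Eq.~\eqref{H} holds.

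The operators ${\cal T}$ and $T_{\tilde\ell}$ differ by $o(1)$ in norm and have exactly the same leading eigenvalue. Their pole contributions to Eq.~\eqref{series} therefore agree to relative accuracy $o(1)$, however close $\lambda$ is to one. The rest of the spectrum is treated as in case (a). This is why the result is uniform down to $\kappa=0$.

We rename $\tilde\ell$ as $\ell$ in case (b). Equations~\eqref{series} and \eqref{resolvent} then give, in both cases,
\begin{equation}\label{final}
Z\simeq Q_1(\ell),\qquad
1-\frac{\hat K_q}{\hat K_0}\simeq\Gamma(1+\alpha)\big\langle(z+S)^{-\alpha}\big\rangle\Big[1-\zeta\frac{Q_1}{Q_\zeta}\Big],\qquad
\ell=\ln\frac{16z}\kappa-\langle\ln(z+S)\rangle+o(1).
\end{equation}
The quantity $Z$ depends only on $z$ and $\mu$, and grows as $z^\alpha$ at large $z$. Equation~\eqref{resolvent} gives $Q_1\le2/(g\|v\|^2)$, so $z$ is at most a power of $1/g$, and $(1+z)^\epsilon\to1$. We may therefore set $\mu=1$ in the functions of $z$.

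At $\mu=1$, the transform $\langle e^{-\lambda S}\rangle=e^{-\sqrt\lambda}$ gives
\begin{equation}
\big\langle(z+S)^{-1/2}\big\rangle=\frac{2J}{\sqrt\pi},\qquad
\big\langle(z+S)^{-1}\big\rangle=\frac{1-J}z=2J+4zJ',\qquad
\langle\ln S\rangle=\gamma_E .
\end{equation}
The middle identities follow by integrating Eq.~\eqref{J} by parts. Consequently $Z=4zJ$, the prefactor in Eq.~\eqref{final} equals $J$, and
\[
\langle\ln(z+S)\rangle=\gamma_E+4zJ-2\int_0^zJ .
\]
Substitution into Eq.~\eqref{final} yields Eqs.~\eqref{main}--\eqref{sc2}. Because the relative error is uniform in $\zeta$, we may divide Eq.~\eqref{main} by $1-\zeta$ and let $\zeta\to1$. This gives
\begin{equation}
\frac{\overline{r^2}}{r_1^2}\simeq J\Big[1-\frac{\partial_\zeta Q_\zeta}{Q_1}\Big]_{\zeta=1},\qquad
-\partial_\zeta Q_\zeta=\frac{k\ell-\sin k\ell\cos k\ell}{2k\sin^2k\ell}.
\end{equation}
For large $z$, where $J\simeq\pi/Q_1$, this is Eq.~\eqref{logmsd}. For $L-\ell\ll L$ we use $k=\sqrt g\sin\theta$, $kL=\theta$, and $J/Q_1\simeq1/4z$, and obtain Eqs.~\eqref{nstar} and \eqref{cross}.

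\end{document}
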